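# Almost Sure Uniqueness and Exponential Decay for the Ground State of the Disordered Monomer-Dimer Model on Bipartite Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on $\mathbb Z^d$, and on every bipartite graph of bounded degree, the disordered monomer-dimer model almost surely has exactly one ground state. The only assumption on the weight distributions is that the edge weights have no atoms. If the edge weights have a bounded, almost everywhere continuous density, then the influence of the worst boundary condition decays exponentially, and the radius of the critical droplet has an exponential tail. As an application, the ground state energy on tori satisfies a central limit theorem under a second moment assumption.

## 1. Introduction

How many ground states does a disordered system with short range interactions have? For the Edwards-Anderson spin glass this is a long-standing problem [3, 13]. Krishnan and Ray [10] took it up for the **monomer-dimer model** and showed that the ground states of growing tori have a single limit. Their theorem leaves room for other ground states, such as those produced by boundary conditions that depend on the disorder. It also restricts the law of the weights and gives no rate. This article addresses all three points.

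Let $G=(V,E)$ be a finite or countable simple graph with degrees at most $D$, where $D\ge2$, and put $\Sigma=V\cup E$. A **matching** is a set $M\subset\Sigma$ that covers each vertex $v$ exactly once, either by $v$ itself (a **monomer**) or by an edge at $v$ (a **dimer**). Given weights $w\in\mathbb R^\Sigma$, a finite set $N\subset\Sigma$ has energy
$$H(N)=\sum_{x\in N}w_x .$$
A matching $M$ is a **ground state** if $H(M\setminus M')\le H(M'\setminus M)$ for every matching $M'$ with $M\Delta M'$ finite.

The random weights $J=(J_x)_{x\in\Sigma}$ are independent, with law $\mu$ on edges and law $\nu$ on vertices. **Throughout, $\mu$ is atomless and $\nu$ is arbitrary.** The case $\nu=\delta_0$ is the maximum weight matching problem with weights $-J_e$.

Let $M_n$ be the ground state of the torus $\mathbb T_n^d$, whose weights are read from a box of $\mathbb Z^d$ centred at the origin. The main theorem of [10] states that $(J,M_n)$ converges in law and that the limiting matching is a function of $J$. It requires a continuous density which is positive on a half-line and whose translates satisfy an integrability condition. Our main result is the following.

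**Theorem 1.1.** *If $G$ is bipartite, then almost surely $G$ has exactly one ground state $M$. For $G=\mathbb Z^d$, almost surely $M_n\to M$ pointwise on $\Sigma$.*

This determines the number of ground states on $\mathbb Z^d$, a question raised in the introduction of [10]. It also solves the problem, posed in [10, Section 7], of treating all atomless laws, including Uniform$(0,1)$. Atoms cannot be allowed in general: if all weights equal $1$, every perfect matching is a ground state.

Theorem 1.1 follows from a finite volume statement. Consider the probability that there are sets $A,A'\subset\partial B_r(v)$ such that the ground states of $B_r(v)-A$ and $B_r(v)-A'$ cover $v$ differently. Let $\rho_r$ be the supremum of this probability over all $(G,v)$ for which the degrees are at most $D$ and the ball $B_r(v)$ is bipartite.

**Theorem 1.2.** *We have $\rho_r\to0$ as $r\to\infty$.*

Our next result gives rates. For a non-isolated vertex $o$, consider the ground state under the constraint that $o$ is a monomer, and under the constraint that it is not. We will see that both are almost surely unique on bipartite graphs. Their symmetric difference $\Gamma$ is the **critical droplet** at $o$.

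**Theorem 1.3.** *Suppose that $\mu$ has a density $f$ which is continuous Lebesgue almost everywhere. There are $C,c>0$, depending only on $D,\mu,\nu$, such that:*

1. *for every bipartite $G$ and non-isolated $o$, we have $\mathbb P(\Gamma\not\subset B_r(o))\le Ce^{-cr}$;*
2. *if $f$ is also bounded, then $\rho_r\le Ce^{-cr}$.*

Part 1 covers all the laws considered in [10], and answers the question asked there of whether the critical droplet at the origin is finite. Part 2 covers Gaussian, exponential and uniform weights.

As an application, we extend the central limit theorem of [10], which assumed a density as above and $4+\delta$ moments.

**Theorem 1.4.** *If $\mu=\nu$ has finite variance, then in distribution*
$$\frac{H(M_n)-\mathbb EH(M_n)}{\sqrt{\operatorname{Var}H(M_n)}}\to N(0,1).$$

At positive temperature, decay of correlations on bounded degree graphs was proved by Lam and Sen [11]. At zero temperature, most results other than [10] concern trees. Gamarnik, Nowicki and Swirszcz [5] treated regular and Poisson Galton-Watson trees with exponential weights. On unimodular Galton-Watson trees, Enriquez, Liu, Ménard and Perchet [4] proved uniqueness in law, and Kang and Liu [8] proved almost sure uniqueness under conditions on the supports of the weights.

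The work closest to Theorems 1.2 and 1.3 is that of Lam and Sen [12]. For maximum weight matching with exponential weights, they obtain exponential decay when the ball is a tree. They also obtain the rate $O(\log r/r)$ when $D=3$, for instance on the hexagonal lattice. They conjecture decay for all continuous laws and all bounded degree graphs ([12, Question 1.2]; see also [7]).

Theorem 1.2 proves this conjecture for bipartite graphs, and Theorem 1.3 gives an exponential rate on the hexagonal lattice and on every $\mathbb Z^d$. The conjecture remains open for graphs with short odd cycles. Our results do not contain the non-bipartite cases of [12] or the unbounded degree cases of [4, 5, 8].

### 1.1. Outline of the proof

A vertex $o$ is a monomer when its weight lies below a threshold $K$, the transition point. We must show that $K$ hardly depends on the boundary condition.

On a bipartite graph, $K$ is monotone in each vertex weight. Combined with gauge invariance, this shows that every boundary condition at distance $2k$ is dominated by one *deterministic* shift of the edge weights, of size $O(1/k)$ per edge. Since $\mu$ is atomless, such a shift changes the law of $K$ by at most $o(1)$ times the expected number of edges that are pivotal for $o$. So it suffices to bound this number uniformly in the graph.

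The critical droplet is a path, so $K$ has a nonzero derivative in exactly one vertex weight, the one at the far end of the path. The total influence of the vertices is therefore bounded. The main step, Lemma 2.4, converts a pivotal edge into an influential vertex nearby, using only small changes of the edge weights. To exploit this for arbitrary $\nu$, we add a small noise to all vertex weights, which moves $K$ by at most the amplitude of the noise. When $\mu$ has a density, the same lemma shows that the droplet stops at a positive rate.

Transition points, gauge invariance and inaccessible edges are taken from [10], which builds on [13]. The monotonicity goes back to Shapley [14], and its version on trees is used in [5, 8, 12]. Residual graphs and potentials are standard in network flows [1]. Comparing two kinds of pivotality by a local modification is an idea of Aizenman and Grimmett [2].

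### 1.2. Outline of the paper

Section 2 contains the deterministic lemmas, and Section 3 shows that regions with atypical weights are sparse. Theorems 1.1 and 1.2 are proved in Section 4, Theorem 1.3 in Section 5, and Theorem 1.4 in Section 6. Section 7 lists open questions.

**Notations.** $B_r(v)$ is the subgraph induced by the vertices within distance $r$ of $v$. It has at most $D^{r+1}$ vertices, and $\partial B_r(v)$ consists of those at distance exactly $r$. Paths are self-avoiding. Functions on $V$ or $E$ are extended by zero to $\Sigma$, and for a subgraph $\Lambda$, $1_\Lambda$ is the indicator of its vertex set. We put
$$\omega(\delta)=\sup_t\mu([t,t+\delta]),$$
so that $\omega(\delta)\to0$ as $\delta\to0$. Constants $C,c>0$ may change from line to line and never depend on $G$.

## 2. Modifying the Ground State of a Finite Bipartite Graph

In this section $G$ is finite and bipartite, and $o$ is a non-isolated vertex. Let $\tau=1$ on the colour class of $o$ and $\tau=-1$ on the other class.

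Weights $w$ are **generic** if $\sum_xk_xw_x\neq0$ for every $k\in\{0,\pm1\}^\Sigma$ that is nonzero on some edge. Distinct matchings then have distinct energies. Independent weights with atomless edge laws are almost surely generic.

### 2.1. The transition point

Let $M^1$ and $M^0$ minimize $H$ among the matchings that contain $o$ and avoid $o$, respectively. The **transition point** is
$$K(w)=K_G(w)=H(M^0)-H(M^1)+w_o .$$
None of $M^0,M^1,K$ depends on $w_o$. The matching $M^1$ is a ground state if and only if $w_o\le K$, and $M^0$ is a ground state if and only if $w_o\ge K$.

Suppose that $M^0$ and $M^1$ are unique. Then $\Gamma=M^0\Delta M^1$ has no component avoiding $o$, since such a component could be exchanged between the two matchings without changing their total energy. So $\Gamma$ consists of the edges of an alternating path together with its two endpoints. One endpoint is $o$. We call the other the **tip** and denote it by $z(w)$.

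**Lemma 2.1.** *Let $\psi:V\to\mathbb R$.*

1. *For generic $w$,*
$$K(w+\tau\psi)-K(w)=\int_0^1\psi\big(z(w+\lambda\tau\psi)\big)\,d\lambda .$$
*Hence, for every $w$, the quantity $K(w+\tau\psi)$ is nondecreasing in $\psi$ and differs from $K(w)$ by at most $\max|\psi|$.*
2. *If $\psi(o)=0$, then $K(w+\tau\psi)=K(w+\zeta)$, where $\zeta_{uv}=-\tau_u\psi(u)-\tau_v\psi(v)$ for $uv\in E$.*
3. *$|K(w)|\le3\max|w_x|$, where $x$ ranges over the vertices and edges of $B_2(o)$.*

*Proof.* The function $K$ is continuous and piecewise linear. At generic weights,
$$\partial K/\partial w_x=1_{x\in M^0}-1_{x\in M^1}\qquad(x\ne o).$$
Among vertices, this is nonzero only at the tip $z$. The path $\Gamma$ starts with an edge of $M^0$, so the derivative there is $\tau_z$. If $w$ is generic, then so is $w+\lambda\tau\psi$ for all but finitely many $\lambda$. This gives the formula in 1, and its consequences extend to all $w$ by continuity.

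For 2, the energies of any matching under $w+\tau\psi$ and under $w+\zeta$ differ by the constant $\sum_v\tau_v\psi(v)$.

For 3, replacing the dimer $ou$ of $M^0$ by two monomers gives $K\ge w_{ou}-w_u$. Conversely, insert $ou$ into $M^1$ and turn the former partner $u'$ of $u$, if there is one, into a monomer. This gives $K\le w_{ou}-w_{uu'}+w_{u'}$ or $K\le w_{ou}-w_u$. ∎

### 2.2. The residual graph and the basin

Name the colour classes $V_0$ and $V_1$. Add a vertex $*$, and regard each $v\in V\subset\Sigma$ as an edge between $v$ and $*$. Orient the elements of $\Sigma$ by the rules
$$V_0\to V_1,\qquad V_0\to *,\qquad *\to V_1 .$$
For $N\subset\Sigma$, the **residual graph** $\vec G_N$ is obtained by reversing the arcs in $N$. The arc $x$ costs $w_x$ if $x\notin N$ and $-w_x$ if $x\in N$. Thus $H(N\Delta F)-H(N)$ is the cost of $F$. Paths and cycles in $\vec G_N$ are directed, and shortest means of least cost.

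Passing from $N$ to $N\Delta F$ changes the number of elements covering $v$ by $\mathrm{out}_F(v)-\mathrm{in}_F(v)$ if $v\in V_0$, and by the opposite amount if $v\in V_1$. Decomposing $F$ into paths and cycles gives two facts.

- If $N$ is a matching, then $N\Delta F$ is a matching exactly when $F$ is an arc-disjoint union of cycles. So $N$ is a ground state exactly when $\vec G_N$ has no negative cycle.
- If $N$ leaves one vertex $u\in V_1$ uncovered and covers the others once, then $N\Delta F$ is a matching exactly when $F$ is an arc-disjoint union of cycles and one path from $*$ to $u$.

Two distinct paths with the same endpoints differ in an edge of $G$, because the arcs at $*$ form a star. Shortest paths are therefore unique for generic weights.

**Lemma 2.2.** *Suppose that $\vec G_N$ has no negative cycle and that $P$ is a shortest path in it. There is a function $\pi$ such that the **reduced costs** $\operatorname{cost}(a\to a')+\pi(a)-\pi(a')$ are nonnegative in both $\vec G_N$ and $\vec G_{N\Delta P}$, and vanish on $P$. In particular, every subpath of the reverse of $P$ is a shortest path in $\vec G_{N\Delta P}$.*

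*Proof.* Add very expensive arcs from the start of $P$ to all other vertices, and let $\pi$ be the distance from the start of $P$. The reduced costs in $\vec G_N$ are then nonnegative and vanish on $P$. Reversing an arc changes the sign of its reduced cost. Finally, passing to reduced costs preserves the cost of every cycle, and the cost difference of any two paths with the same endpoints. ∎

Let $w$ be generic with ground state $M$. Choose the names $V_0,V_1$ so that the arc $o$ of $\vec G_M$ is $o\to *$. The **basin** $\mathcal B$ is the set of vertices whose shortest path to $*$ in $\vec G_M$ exists and ends with this arc. All vertices of $G$ on such a path lie in $\mathcal B$. Hence $\mathcal B$ is either empty or a connected subset of $G$ containing $o$.

An edge $e$ is **pivotal** if the lightest matching containing $e$ and the lightest matching avoiding $e$ disagree on whether $o$ is a monomer. This property does not depend on $w_e$.

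**Lemma 2.3.** *Every pivotal edge has an endpoint in $\mathcal B$.*

*Proof.* Let $e$ be the arc $a\to a'$ of $\vec G_M$. The lightest matching that differs from $M$ at $e$ is $M\Delta L$, where the cycle $L$ consists of $e$ and the shortest path from $a'$ to $a$. If $e$ is pivotal, this path uses $o\to *$. Its initial part is then the shortest path from $a'$ to $*$, so $a'\in\mathcal B$. ∎

### 2.3. Making the droplet end in a given region

Suppose that some elements of $\Sigma$ have been declared **tame**. A vertex is **clean** if it, its incident edges and its neighbours are all tame. A path in $G$ with $n\ge4$ vertices is **bad** if at least $n/4$ of them are not clean. A path that is not bad contains a clean vertex of each colour and at least $n/2$ tame edges.

Fix $0<s\le\varepsilon\le b$ and an integer $R\ge4$ with $Rs>6b$. Assume that $|w_x|\le b$ for every tame $x\neq o$, and that every tame edge has two alternative weights
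$$w_e^+\in[w_e+s,w_e+\varepsilon],\qquad w_e^-\in[w_e-\varepsilon,w_e-s].$$
Let $\operatorname{dist}(o,y)>6R$ and $\Lambda=B_{5R}(y)$. An **adjustment** of $w$ is obtained by giving alternative weights to a possibly empty set of tame edges of $\Lambda$.

**Lemma 2.4.** *Suppose that all adjustments are generic, that $\Lambda$ contains no bad path with $R$ vertices, and that $\mathcal B$ meets $B_R(y)$. Then some adjustment $w'$ has both of the following properties.*

1. *There are a tame edge $e$ of $\Lambda$ with $w'_e=w_e$ and a number $\alpha\in[-\varepsilon,\varepsilon]$ such that $K(w'+\alpha1_e)=w_o$, and the tip $z(w'+\alpha1_e)$ is defined and lies in $\Lambda$.*
2. *$K(w'-\varepsilon\tau1_\Lambda)\le w_o\le K(w'+\varepsilon\tau1_\Lambda)$.*

*Proof.* **Step 1: a reference configuration.** Follow the shortest path to $*$ from a vertex of $\mathcal B\cap B_R(y)$. Among its first $R$ vertices there is a clean $u\in V_1$. Then $u\in\mathcal B$ and $B_{3R}(u)\subset\Lambda$. Let $P$ be the shortest path from $u$ to $*$, and put $N=M\Delta P$. The set $N$ leaves $u$ uncovered and covers all other vertices once. Fix the potential $\pi$ given by Lemma 2.2 for $\vec G_M$ and $P$.

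The vertex $u$ is not a monomer of $M$, since otherwise its only outgoing arc would be $u\to *$. Let $u'$ be its partner. The cycle $*\to u\to u'\to *$ of $\vec G_M$ costs at most $3b$. So the arc $*\to u$, which also belongs to $\vec G_N$, has reduced cost at most $3b$.

For a set $S$ of tame edges of $\Lambda$, let $w^S$ be the adjustment that uses $w^-$ on $S\cap N$ and $w^+$ on $S\setminus N$. In $\vec G_N$, this raises the cost of each arc of $S$ by an amount in $[s,\varepsilon]$. The reduced costs with respect to $\pi$ stay nonnegative, and are at least $s$ on $S$. The ground state for $w^S$ is therefore
$$M_S=N\Delta P_S,$$
where $P_S$ is the shortest path from $*$ to $u$ in $\vec G_N$ under $w^S$. We record two facts about reduced costs under $w^S$.

- **(A)** $P_S$ has reduced cost at most $3b$.
- **(B)** Suppose a path of $\vec G_N$ has $R$ vertices, lies in $\Lambda$, and has all its tame edges in $S$. Then its reduced cost is at least $Rs/2>3b$.

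**Step 2: a competing path.** The path $P_\emptyset$ is the reverse of $P$, so it begins with $*\to o$. Choose $S$ maximal under inclusion among the sets for which $P_S$ begins with $*\to o$, and put $w'=w^S$. Raising the cost of an arc outside $P_S$ does not change $P_S$. Hence
$$\text{every tame edge of }\Lambda\text{ that is not on }P_S\text{ belongs to }S. \tag{2.1}$$

By (A) and (B), the last $R$ vertices of $P_S$ form a path containing a tame edge $e\notin S$. By maximality, $Q=P_{S\cup\{e\}}$ begins with an arc $*\to z$ with $z\ne o$. Let $a$ be the first vertex of $Q$ after $*$ that lies on $P_S$. We use square brackets for subpaths.

A subpath of $P_S$ that avoids $e$ remains shortest under $w^{S\cup\{e\}}$. Since $P_S[*,a]\ne Q[*,a]$, uniqueness of shortest paths forces $e\in P_S[*,a]$. Consequently $a\in B_R(u)$ and $Q[a,u]=P_S[a,u]$.

The path $Q[z,a]$ shares no edge with $P_S$. If it had $R$ or more vertices, then (2.1) and (B) would apply to its last $R$ vertices, contradicting (A) for $Q$. Thus $z\in B_{2R}(u)$.

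Let $L$ be the cycle of $\vec G_{M_S}$ formed by $Q[*,a]$ and the reverse of $P_S[*,a]$. It contains $*\to z$, the edge $e$, and $o\to *$, and
$$M_{S\cup\{e\}}=M_S\Delta L.$$
So $L$ has negative cost under $w^{S\cup\{e\}}$, and cost less than $\varepsilon$ under $w'$.

**Step 3: proof of 1.** The matchings $M_S$ and $M_{S\cup\{e\}}$ are the unique ground states for two values of the weight of $e$, and they differ at $e$. They are therefore the unique lightest matchings with the two possible states of $e$. At some intermediate value $w_e+\alpha$, they are the only two ground states. They differ at $o$, so they are $M^0$ and $M^1$ in some order. At this value $K=w_o$, $\Gamma=L$, and the tip is $z$.

**Step 4: proof of 2.** Work in $\vec G_{M_S}$ with weights $w'$, where there is no negative cycle. Lower the cost of $*\to z$ by $\varepsilon$, and raise by $\varepsilon$ the cost of every arc $v\to *$ with $v\in\Lambda$. The new weights are $w'+\theta$, where $|\theta|\le\varepsilon1_\Lambda$.

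Now $L$ is negative, and every negative cycle contains $*\to z$. So $M_S\Delta L'$ is a ground state for $w'+\theta$ whenever $L'$ is a cheapest cycle through $*\to z$. Such a cycle enters $*$ from outside $\Lambda$, as otherwise its cost would not have changed. Its cost under $w'$ is less than $\varepsilon$.

Suppose that $L'$ met $P_S$ only at $*$. Then it would be a cycle of $\vec G_N$. It starts in $B_{2R}(u)$ and leaves $B_{3R}(u)$, so (2.1) and (B) would apply to its first $R$ vertices after $*$. Its cost under $w'$ would exceed $3b$, which is a contradiction.

So let $a'$ be the first vertex of $L'$ after $*$ that lies on $P_S$. By Lemma 2.2, the reverse of $P_S[*,a']$ is a shortest path from $a'$ to $*$ under $w'$. It remains shortest under $w'+\theta$, because its cost is unchanged and no path to $*$ has become cheaper. We may therefore take $L'$ to end with this path, and so with $o\to *$.

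Thus a ground state for $w'+\theta$ differs from $M_S$ at $o$. This means that $w_o$ lies between $K(w')$ and $K(w'+\theta)$. The monotonicity in Lemma 2.1 now gives 2. ∎

## 3. Sparseness of Atypical Regions

Put $p=D^{-600D^3}$ and fix an integer $R\ge4$. Suppose that each element of $\Sigma$ is tame with probability at least $1-p$, and that each vertex is **marked** with probability at most $D^{-124R}$. Assume that these data are independent for different elements of $\Sigma$.

A vertex fails to be clean with probability at most $(2D+1)p\le D^{-500D^3}$. Any $j$ vertices include at least $j/D^3$ at mutual distances at least $3$, and these are clean independently. Hence, for a given path with $n$ vertices,
$$\mathbb P(\text{the path is bad})\le2^nD^{-125n}\le D^{-124n}. \tag{3.1}$$

Call $y$ **regular** if $B_{5R}(y)$ contains neither a marked vertex nor a bad path with $R$ vertices. Let $\operatorname{reg}(X)$ be the number of regular vertices in $X$.

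**Lemma 3.1.** *Fix a vertex $o$. There is a random variable $Z\ge0$ with $\mathbb P(Z\ge n)\le2^{1-n}$ such that every finite connected vertex set $X\ni o$ satisfies*
$$|X|\le D^{12R}\big(Z+2\operatorname{reg}(X)\big).$$

*Proof.* By (3.1), a vertex is irregular with probability at most $2D^{6R}D^{-124R}\le D^{-100R}$. Regularity of $y$ depends only on the data in $B_{5R+1}(y)$.

Call $Y\ni o$ a *skeleton* if its vertices are at mutual distances greater than $11R$, and $Y$ becomes connected when vertices within distance $22R+1$ are joined. Encoding a skeleton by a depth-first walk, we see that there are at most $(D^{22R+2})^{2n}\le D^{46Rn}$ skeletons of size $n$. The vertices of a skeleton are regular independently. So the probability that some skeleton of size $n$ has at least $n/2$ irregular vertices is at most
$$D^{46Rn}\,2^n\,D^{-50Rn}\le2^{-n}.$$
Let $Z$ be the largest $n$ for which this happens, or $0$ if there is none.

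Given $X$, take a maximal subset $Y\ni o$ with mutual distances greater than $11R$. It is a skeleton, and $|X|\le D^{12R}|Y|$. Either $|Y|\le Z$, or $|Y|\le2\operatorname{reg}(X)$. ∎

For the rest of the paper, fix $b\ge2$ such that $\mathbb P(|J_x|>b-2)\le p/3$ for both vertices and edges.

## 4. Proof of Almost Sure Uniqueness

In Sections 4.1 and 4.2, $G$ and $o$ are as in Section 2. We write $\mathcal B_t$ for the basin when the weight of $o$ is replaced by $t$.

### 4.1. The size of the basin

**Lemma 4.1.** *For $\varepsilon\in(0,1]$ there are $q\in(0,1)$ and $C_\varepsilon$, depending only on $D,\mu,\nu,\varepsilon$, with the following property. Let $h_v$, $v\in V$, have law*
$$(1-q)\delta_0+q\,\mathrm{Unif}[-2\varepsilon,2\varepsilon],$$
*and let $\xi_e$, $e\in E$, take values in $[-1,1]$. Assume that all these variables are independent of each other and of $J$. Then for the weights $w=J+h+\xi$ and every bounded interval $I$,*
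$$\int_I\mathbb E|\mathcal B_t|\,dt\le C_\varepsilon(1+|I|).$$

*Proof.* For each edge $e$, sample $m$ further independent copies of $w_e$. Declare a vertex $v$ tame if $|w_v|\le b$. Declare an edge $e$ tame if $|w_e|\le b$ and each of the intervals $[w_e+s,w_e+\varepsilon]$ and $[w_e-\varepsilon,w_e-s]$ contains a copy. Two such copies serve as $w_e^\pm$.

Partition $[-b,b]$ into $n_0=\lceil2b/\varepsilon\rceil$ intervals of length at most $\varepsilon$. By exchangeability, the probability that $w_e$ is the largest or the smallest of the samples lying in a given interval is at most $2/(m+1)$. The probability that some copy is within $s$ of $w_e$ is at most $m\,\omega(2s)$. Therefore
$$\mathbb P(e\text{ is not tame})\le\frac p3+\frac{2n_0}{m+1}+m\,\omega(2s).$$
Choose $m$, and then $s\le\varepsilon$, to make this at most $p$. Choose $R\ge4$ with $Rs>6b$, put $q=D^{-124R}$, and mark $v$ if $h_v\ne0$. Section 3 now applies.

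Fix $y$ with $\operatorname{dist}(o,y)>6R$ and let $\Lambda=B_{5R}(y)$. There are $(m+1)^{|E(\Lambda)|}$ ways to select one sample on each edge of $\Lambda$. Each fixed selection gives weights whose joint law with $h$ is that of $(w,h)$. For fixed $t$, all these weights are almost surely generic when $w_o=t$.

If $y$ is regular and $y\in\mathcal B_t$, then $h=0$ on $\Lambda$, and one of the selections satisfies Lemma 2.4(2) with $w_o=t$. A union bound and integration over $t$ give
$$\int_{\mathbb R}\mathbb P(y\in\mathcal B_t,\ y\text{ regular})\,dt\le(m+1)^{|E(\Lambda)|}\,\mathbb E\big[g(\varepsilon\mathbf 1)-g(-\varepsilon\mathbf 1)\big]. \tag{4.1}$$
Here $g(\theta)$ is the transition point when $h_v$ is replaced by $\tau_v\theta_v$ for all $v\in\Lambda$. Let $z_\theta$ be the corresponding tip.

By Lemma 2.1, for almost every $\theta$ in the cube $[-2\varepsilon,-\varepsilon]^{V(\Lambda)}$,
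$$g(\varepsilon\mathbf 1)-g(-\varepsilon\mathbf 1)\le g(\theta+3\varepsilon\mathbf 1)-g(\theta)=\int_0^{3\varepsilon}1\{z_{\theta+\lambda\mathbf 1}\in\Lambda\}\,d\lambda .$$
Take $\theta$ uniform in this cube. For each $\lambda\in[0,3\varepsilon]$, the law of $\theta+\lambda\mathbf 1$ is at most $(4/q)^{|V(\Lambda)|}$ times the law of $(\tau_vh_v)_{v\in\Lambda}$. So the right side of (4.1) is at most $C_\varepsilon\,\mathbb P(z(w)\in B_{5R}(y))$.

There is only one tip, so these probabilities sum over $y$ to at most $D^{5R+1}$. Adding the vertices of $B_{6R}(o)$, we get
$$\int_I\mathbb E\operatorname{reg}(\mathcal B_t)\,dt\le C_\varepsilon(1+|I|).$$
A nonempty basin is connected and contains $o$, so Lemma 3.1 completes the proof. ∎

### 4.2. Removing the boundary condition

For $k\ge4$ define
$$W_k=\max_A|K_{G-A}(J)-K_G(J)|,$$
where $A$ ranges over all sets of vertices at distance at least $2k$ from $o$. Let
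$$U_\pm=\{v:\operatorname{dist}(o,v)\ge k,\ \tau_v=\pm1\}.$$

**Lemma 4.2.** *With probability at least $1-2^{-k}$,*
$$W_k\le K(J-4b1_{U_-})-K(J-4b1_{U_+}).$$

*Proof.* Here declare $x$ tame if $|J_x|\le b$. By (3.1), with probability at least $1-D^{3k}D^{-124k}\ge1-2^{-k}$, the ball $B_{2k}(o)$ contains no bad path with $k$ vertices. Assume this.

On any path from $o$ to $A$, the $k$ vertices preceding the first visit to distance $2k$ lie in $U_+\cup U_-$. So they include a clean vertex of $U_-$ and a clean vertex of $U_+$.

Put $w=J-4b1_{U_-}$. Every edge $vv'$ at a clean $v\in U_-$ is inaccessible, in the sense that
$$w_{vv'}\ge-b>-2b\ge w_v+w_{v'}.$$
Neither endpoint is $o$. So such an edge is not used by $M^0$ or $M^1$, in $G$ or in $G-A$, because two monomers would be lighter. Deleting these edges separates $o$ from $A$, and hence $K_{G-A}(w)=K_G(w)$.

By monotonicity, $K_{G-A}(J)\le K_G(J-4b1_{U_-})$. In the same way, $K_{G-A}(J)\ge K_G(J-4b1_{U_+})$. These bounds hold for every $A$, including $A=\emptyset$. ∎

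**Lemma 4.3.** *For every $\delta>0$, we have $\sup_{G,o}\mathbb P(W_k>\delta)\to0$ as $k\to\infty$.*

*Proof.* Let $k\ge4b$ and
$$\psi(v)=4b\min\{1,\operatorname{dist}(o,v)/k\}.$$
The associated edge shift $\zeta$ of Lemma 2.1(2) is deterministic and satisfies $|\zeta_e|\le4b/k\le1$.

Fix $\varepsilon\in(0,1]$, take $h$ from Lemma 4.1, and put $K^\pm=K(J+h\pm\zeta)$. Since $\psi\ge4b1_{U_\pm}$ and $|h|\le2\varepsilon$, Lemma 2.1 shows that on the event of Lemma 4.2,
$$W_k\le K(J+\tau\psi)-K(J-\tau\psi)=K(J+\zeta)-K(J-\zeta)\le K^+-K^-+4\varepsilon. \tag{4.2}$$
The same lemma gives $K^-\le K(J+h)\le K^+$.

We interpolate between $K^-$ and $K^+$. Independently for each edge, let $\xi_e=\zeta_e$ with probability $\lambda$, and $\xi_e=-\zeta_e$ otherwise. Put
$$\phi_t(\lambda)=\mathbb P\big(K(J+h+\xi)>t\big).$$
This is the probability that $o$ is a monomer when its weight is $t$. By Russo's formula, $\phi_t'(\lambda)$ is the sum over $e$ of the change in this probability when $\xi_e$ is switched from $-\zeta_e$ to $\zeta_e$.

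Condition on all weights except that of $e$. The switch changes the ground state only if $J_e$ lies in a certain interval of length at most $8b/k$. The change affects $o$ only if $e$ is pivotal, and pivotality is determined by the conditioning. By Lemma 2.3,
$$|\phi_t'(\lambda)|\le\omega(8b/k)\sum_e\mathbb P(e\text{ is pivotal when }w_o=t)\le D\,\omega(8b/k)\,\mathbb E|\mathcal B_t| .$$
Integrate over $\lambda\in[0,1]$ and $t\in I=[-a-1,a+1]$, where $a>0$. Lemma 4.1 gives
$$\mathbb E\operatorname{Leb}\big([K^-,K^+]\cap I\big)\le DC_\varepsilon(2a+3)\,\omega(8b/k).$$

If $|K(J+h)|\le a$ and $K^+-K^->\varepsilon$, this intersection has length at least $\varepsilon$. With (4.2), we obtain
$$\mathbb P(W_k>5\varepsilon)\le2^{-k}+\mathbb P(|K(J+h)|>a)+\varepsilon^{-1}DC_\varepsilon(2a+3)\,\omega(8b/k).$$
By Lemma 2.1(3), the middle term tends to $0$ as $a\to\infty$, uniformly in $(G,o)$. Let $k\to\infty$ and then $a\to\infty$. As $\varepsilon$ was arbitrary, the lemma follows. ∎

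### 4.3. From transition points to ground states

Write $\mathcal H(G)$ for the ground state energy of a finite graph, and put
$$\beta(G,u)=\mathcal H(G)-\mathcal H(G-u).$$
This is the minimum of $J_u$ and the transition point of $u$, or simply $J_u$ if $u$ is isolated. Deleting vertices at distance at least $2k$ from $u$ therefore changes $\beta(G,u)$ by at most the variable $W_k$ of $(G,u)$, which we take to be $0$ for isolated $u$.

*Proof of Theorem 1.2.* Let $B=B_r(v)$ be bipartite, with $r\ge9$, and let $A\subset\partial B_r(v)$. The lightest matching of $B-A$ that covers $v$ in a prescribed way has energy $\mathcal H(B-A-v)$ plus one of the *scores*
$$J_v,\qquad J_{vu}-\beta(B-A-v,u)\quad(u\sim v).$$
Say that $v$ is **$r$-settled** if the scores are distinct and their order is the same for all $A$. In that case $v$ is covered in the same way for all $A$.

The values of $\beta$ above are independent of the weights of the edges at $v$. So for $A=\emptyset$, two given scores are within $2\delta$ of each other with probability at most $\omega(4\delta)$. With $k=\lfloor(r-1)/2\rfloor$, it follows that
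$$\mathbb P(v\text{ is not }r\text{-settled})\le(D+1)^2\omega(4\delta)+D\sup_{G,o}\mathbb P(W_k>\delta). \tag{4.3}$$
The right side bounds $\rho_r$. Apply Lemma 4.3 and then let $\delta\to0$. ∎

*Proof of Theorem 1.1.* A ground state exists, since any subsequential limit of ground states of finite induced subgraphs exhausting $G$ is one.

Let $M$ be any ground state, and let $A$ be the set of vertices of $B_r(v)$ that $M$ matches to vertices outside this ball. Then $A\subset\partial B_r(v)$, and $M$ restricts to a ground state of $B_r(v)-A$. Hence, if $v$ is $r$-settled, all ground states cover $v$ in the same way. By (4.3), almost surely every vertex is $r$-settled for some $r$. This proves uniqueness.

The restriction argument applies to any weighted graph with the same ball $B_r(v)$. So if weighted graphs $G_n$ agree with $G$ on each fixed ball for all large $n$, their ground states converge pointwise to $M$. The tori, of either parity, are such a sequence for $\mathbb Z^d$. ∎

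## 5. Critical Droplets and Exponential Decay

In this section $\mu$ has an almost everywhere continuous density $f$.

**Lemma 5.1.** *Let $G$ and $o$ be as in Section 2, and let $w=J+\theta$ for a deterministic $\theta:V\to[-4b,4b]$. Then*
$$\mathbb P(\Gamma\not\subset B_r(o))\le Ce^{-cr},$$
*with constants depending only on $D,\mu,\nu$.*

*Proof.* The continuity points of $f$ at which $f>0$ have full $\mu$-measure. Choose a compact set $O\subset[-b,b]$ of such points with $\mu(O)\ge1-p$. By compactness, there is $s\in(0,1)$ such that $s\le f\le1/s$ at all points within distance $s$ of $O$.

Declare an edge tame if $J_e\in O$, and give it the alternative weights $J_e\pm s$. Declare a vertex tame if $|J_v|\le b$, and mark no vertices. We use Lemma 2.4 with $\varepsilon=s$, with $5b$ in place of $b$, and with a fixed integer $R>30b/s$.

Let $\ell(v)$ be the least number of regular vertices on a path from $o$ to $v$, and put $\kappa=D^{11R}+5R$. We claim that for integers $j>6R+1$,
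$$\mathbb P\Big(\max_\Gamma\ell\ge j\Big)\le C\,\mathbb P\big(|\ell(z)-j|\le\kappa\big), \tag{5.1}$$
where $z$ is the tip and the maximum is over the vertices visited by $\Gamma$.

Let $\mathcal R_y$ be the event that $y$ is regular and $\ell(y)=j$. This event requires $\operatorname{dist}(o,y)>6R$. If $\max_\Gamma\ell\ge j$, then $\mathcal R_y$ holds for the first vertex $y$ along $\Gamma$ with $\ell(y)\ge j$. Moreover, $\Gamma$ then contains a tame edge $e$ of $B_R(y)$.

**From the droplet to the basin.** Fix $y$ and $e$, and condition on all weights except $w_e$. Then $K$ has the form
$$\min(a_1,a_2+w_e)-\min(a_3,a_4+w_e).$$
It has slope $1$ or $-1$ on the interval of values of $w_e$ for which $e\in\Gamma$, and is constant on either side of that interval. The edge $e$ is pivotal whenever $w_o$ lies strictly between the two constants. Thus
$$\operatorname{Leb}\{w_e:e\in\Gamma\}\le\operatorname{Leb}\{t:e\text{ is pivotal when }w_o=t\}.$$
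On $\{J_e\in O\}$, the event $\mathcal R_y$ is determined by the other weights, and $f(J_e)\le1/s$. Lemma 2.3 now gives
$$\mathbb P(e\in\Gamma,\ e\text{ tame},\ \mathcal R_y)\le\frac1{s\,\mu(O)}\int_{\mathbb R}\mathbb P\big(\mathcal B_t\cap B_R(y)\ne\emptyset,\ \mathcal R_y\big)\,dt. \tag{5.2}$$

**From the basin to the tip.** Put $\Lambda=B_{5R}(y)$. For almost every $(w,t)$ in the event on the right of (5.2), Lemma 2.4(1) provides $\sigma\in\{0,\pm s\}^{E(\Lambda)}$, an edge $e'$ of $\Lambda$ with $\sigma_{e'}=0$, and $\alpha\in[-s,s]$ such that
$$t=K(w+\sigma+\alpha1_{e'}).$$
Furthermore, the following event $\mathcal E(\sigma,e',\alpha)$ occurs: $\mathcal R_y$ holds, $e'$ and the edges in the support of $\sigma$ are tame, and $z(w+\sigma+\alpha1_{e'})\in\Lambda$. Since $K$ is $1$-Lipschitz in $\alpha$, the integral in (5.2) is at most
$$\sum_{\sigma,e'}\int_{-s}^s\mathbb P\big(\mathcal E(\sigma,e',\alpha)\big)\,d\alpha .$$

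Changing edge weights in $\Lambda$ affects the regularity of at most $D^{11R}$ vertices. So the translation by $\sigma+\alpha1_{e'}$ maps $\mathcal E(\sigma,e',\alpha)$ into the event
$$\{z\in\Lambda,\ |\ell(z)-j|\le\kappa\}.$$
On $\mathcal E(\sigma,e',\alpha)$, the density of each translated coordinate before the translation is at most $s^{-2}$ times its density afterwards. Hence the left side of (5.2) is at most
$$C\,\mathbb P\big(z\in B_{5R}(y),\ |\ell(z)-j|\le\kappa\big).$$
Summing over $e$ and $y$ proves (5.1).

**Iteration.** Let $u_j=\mathbb P(\ell(z)\ge j)$. By (5.1),
$$u_{j+\kappa+1}\le\mathbb P\Big(\max_\Gamma\ell\ge j\Big)\le C\,(u_{j-\kappa}-u_{j+\kappa+1}).$$
So $u_{j+\kappa+1}\le\frac C{C+1}u_{j-\kappa}$. It follows that $u_j$, and then $\mathbb P(\max_\Gamma\ell\ge j)$, decay exponentially in $j$.

Finally, Lemma 3.1 applied to a path attaining $\ell(v)$ gives $\operatorname{dist}(o,v)\le D^{12R}(Z+2\ell(v))$. As $Z$ has an exponential tail, the lemma follows. ∎

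*Proof of Theorem 1.3.* For finite $G$, part 1 is Lemma 5.1 with $\theta=0$.

Let $G$ be infinite. A constrained ground state containing $o$ consists of $o$ and the ground state of $G-o$. Next, choose $r$ such that $o$ is $r$-settled. By the restriction argument, any constrained ground state avoiding $o$ matches $o$ to the neighbour $u$ of least score. This holds in $G$ and in every $B_n(o)$ with $n\ge r$. The rest of that matching is the ground state of the graph with $o$ and $u$ deleted.

By Theorem 1.1 and its proof, both constrained ground states are therefore unique, and are the pointwise limits of their counterparts in $B_n(o)$. Part 1 follows from Fatou's lemma.

For part 2, Lemma 2.1(1) and Lemma 5.1 give
$$\mathbb E\big|K(J-4b1_{U_\pm})-K(J)\big|=\int_0^{4b}\mathbb P\big(z(J-\lambda1_{U_\pm})\in U_\pm\big)\,d\lambda\le Ce^{-ck}.$$
By Lemma 4.2 and Markov's inequality, $\mathbb P(W_k>\delta)\le2^{-k}+C\delta^{-1}e^{-ck}$. Take $\delta=e^{-ck/2}$ in (4.3) and use $\omega(4\delta)\le4\delta\|f\|_\infty$. ∎

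## 6. Central Limit Theorem under a Second Moment

We approximate martingale differences by local ones, in the spirit of Kesten and Lee [9]. We use the following case of [6, Theorem 2]. Suppose that a sum of $N\to\infty$ uniformly bounded random variables has a dependency graph of uniformly bounded degree, and has variance at least $cN$. Then the standardized sum converges in law to $N(0,1)$.

*Proof of Theorem 1.4.* Write $H_n=H(M_n)$. For each vertex or edge $x$ of the torus, $H_n$ equals $\min(J_x,K_x)$ plus a function of the other weights. Here $K_x$ is the threshold below which $x$ belongs to the ground state, and it does not depend on $J_x$.

**Variance.** Put $\gamma=1/(4d+2)$. Each vertex is covered by one of $2d+1$ elements, so at least $n^d/2$ elements satisfy $\mathbb P(J_x<K_x)\ge2\gamma$. Choose $t_0$ with $\mu((-\infty,t_0])=\gamma$. For these elements, $\mathbb P(K_x>t_0)\ge\gamma$.

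The function $t\mapsto\mathbb E[H_n\mid J_x=t]$ has right derivative $\mathbb P(K_x>t)$, which is then at least $\gamma$ on $(-\infty,t_0]$. Therefore
$$\operatorname{Var}H_n\ge\sum_x\operatorname{Var}\mathbb E[H_n\mid J_x]\ge cn^d .$$

**Localization.** Let $n\ge2r+2$, let $v$ be $x$ or an endpoint of $x$, and let $K_x^r$ be the threshold computed in $B_r(v)$. By the restriction argument, $K_x$ lies between the smallest and the largest of the thresholds in the graphs $B_r(v)-A$ with $A\subset\partial B_r(v)$. The threshold of an edge $e=uv$ in a finite graph $G$ is $\beta(G-e,u)+\beta(G-u,v)$. Lemma 4.3 thus shows, for vertices and for edges, that $K_x-K_x^r\to0$ in probability as $r\to\infty$, uniformly in $x$ and $n$.

Order the elements of the torus, let $\mathcal F_x$ be generated by the weights up to and including $x$, and let $J'$ be an independent copy of $J$. Then $H_n-\mathbb EH_n=\sum_xX_x$, with martingale differences
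$$X_x=\mathbb E\big[\min(J_x,K_x)-\min(J'_x,K_x)\mid\mathcal F_x\big].$$
Define $X_x^r$ by replacing $K_x$ with $K_x^r$, and $J_x,J'_x$ with their projections onto $[-r,r]$. These are again martingale differences. They are bounded by $2r$ and depend only on the weights in $B_r(v)$.

Both integrands are dominated by $|J_x-J'_x|$. So $\|X_x-X_x^r\|_2\le\eta_r$ for a sequence $\eta_r\to0$ that does not depend on $x$ or $n$. By orthogonality,
$$\Big\|H_n-\mathbb EH_n-\sum_xX_x^r\Big\|_2^2\le(d+1)\,n^d\eta_r^2\le C\eta_r^2\operatorname{Var}H_n .$$
For each large fixed $r$, the quoted theorem applies to $\sum_xX_x^r$. Let $n\to\infty$ and then $r\to\infty$. ∎

## 7. Open Questions

We used bipartiteness in two ways: to dominate all boundary conditions by one deterministic shift, and to describe changes of the ground state by shortest paths.

**Question 7.1.** Does Theorem 1.2 hold for graphs with short odd cycles, such as the triangular lattice? This is the remaining case of the conjecture of Lam and Sen.

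For singular laws, our argument bounds the mean size of the basin, but not the length of the droplet.

**Question 7.2.** Is the critical droplet almost surely finite for every atomless $\mu$? Does $\rho_r$ always decay exponentially?
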